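\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\hd}{hd}
\newcommand{\TM}{\textup{\textbf{(TM)}}}
\newcommand{\Lr}{\textup{\textbf{(L$_r$)}}}
\newcommand{\TLr}{\textup{\textbf{(TL$_r$)}}}

\begin{document}

\title[Lifting Projective Modules for Supergroups]{On Lifting Projective Modules from Frobenius Kernels of Supergroups}
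\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Humphreys--Verma lifting problem for algebraic supergroups with reductive even part. For the general linear, orthosymplectic, queer, periplectic and exceptional supergroups, we prove that the projective indecomposable modules of every Frobenius kernel lift to the supergroup when $p\ge 2h-2$, where $h$ is the Coxeter number of the even part. In general, in every odd characteristic, we show that lifts of tilting type exist for all sufficiently high Frobenius kernels if and only if Donkin's Tilting Module Conjecture holds for the even part. For a fixed Frobenius kernel no bound on $p$ in terms of the even part suffices: we construct counterexamples in every odd characteristic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Throughout, $k$ is an algebraically closed field of odd characteristic $p$, and $\GG$ is an affine algebraic supergroup over $k$ whose even part $G$ is connected and reductive, with simply connected derived group. We write $\GG_r$ and $G_r$ for the $r$-th Frobenius kernels, $V$ for the odd part of $\Lie(\GG)$, and $\Ind$ for the left adjoint of restriction from $\GG$ to $G$. Let $h$ be the largest Coxeter number of a simple factor of $G$, with $h=1$ if $G$ is a torus.

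Our subject is the question of whether the projective indecomposable $\GG_r$-modules extend to $\GG$. Three statements will be compared.

\medskip

\noindent\TM: Every projective indecomposable $G_1$-module is the restriction of a tilting $G$-module.

\smallskip

\noindent\Lr: Every projective indecomposable $\GG_r$-module is the restriction of a $\GG$-module.

\smallskip

\noindent\TLr: Every projective indecomposable $\GG_r$-module is the restriction of a $\GG$-summand of $\Ind X$, for some tilting $G$-module $X$ that is projective over $G_r$.

\medskip

When $V=0$, statement \Lr{} is the problem of Humphreys and Verma \cite{HV}, while \TM{} and \TLr{} are equivalent forms of Donkin's Tilting Module Conjecture \cite{D2}. In that case Ballard \cite{B} constructed lifts for $p\ge 3h-3$, Jantzen \cite{J1} did so for $p\ge 2h-2$, and Donkin identified these lifts as tilting modules. Bendel, Nakano, Pillen and Sobaje proved \TM{} for $p\ge 2h-4$ \cite{BNPS3}. They also showed that it can fail, for example in type $C_3$ with $p=3$ \cite{BNPS1,BNPS2}. Recent developments can be found in \cite{BNPS4,DG}.

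When $V\neq 0$, the lifting of \emph{simple} modules is part of the Steinberg tensor product theorems of Brundan and Kleshchev \cite{BK}, Kujawa \cite{K}, Shu and Wang \cite{SW}, and Shibata \cite{Sh1}. The closest work on projective modules concerns special weights. Zubkov \cite[\S 10]{Z} showed that the Steinberg supermodules of $GL(m|n)$ are projective and injective over $\GG_r$, and used them to build injective $\GG$-modules. Shibata \cite{Sh2} has studied typical representations of type I supergroups, including their projectivity over Frobenius kernels. To our knowledge \Lr{} has remained open, even for $GL(m|n)$ and large $p$. The even theory does not answer it directly: if $Q$ lifts a projective indecomposable $G_r$-module, then $\Ind Q$ is projective over $\GG_r$, but it is usually decomposable, and its $\GG_r$-summands need not be stable under $G$.

\subsection{}
The answer depends on the size of the odd part, which we measure by
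\[
d=\max_{\alpha}\ \sum_{\beta}\max\bigl(\langle\beta,\alpha^\vee\rangle,0\bigr).
\]
Here $\alpha$ runs over the roots of $G$, and $\beta$ over the weights of $V$, counted with multiplicity. If $G$ is a torus then $d=0$. The following results are proved in Section \ref{sec:main}.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If \TM{} holds, then \TLr{} holds whenever $p^r\ge 6ph+3d$. Conversely, if \TLr{} holds for one $r\ge 2$, then \TM{} holds.
\item If $p\ge 2h-2$ and $d<2p^r(p-2h+2)+2h-2$, then \TLr{} holds. Moreover, the $\GG$-structure on each projective indecomposable $\GG_r$-module is unique up to isomorphism and tensoring with a character of $G/G_r$.
\item For every odd $p$, every $r\ge1$, and every semisimple simply connected group $H\neq 1$, there is a supergroup with even part $H\times GL_1$ for which \Lr{} is false.
\end{enumerate}
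\end{theorem}

Part (a) shows that for high Frobenius kernels the tilting form of the problem is equivalent to the even one, whatever the odd part may be. In particular, by \cite{BNPS3}, lifts exist for all large $r$ once $p\ge 2h-4$. Part (c) shows that the restriction on $r$ cannot be removed, however large $p$ is. For the classical families, part (b) applies to every $r$.

\begin{cor}\label{cor:main}
Let $\GG$ be one of $GL(m|n)$, $SL(m|n)$, $OSp(m|2n)$, $Q(n)$, $P(n)$, $D(2,1;\zeta)$, $G(3)$ and $F(4)$, taken in the connected form whose even part has simply connected derived group. If $p\ge 2h-2$, then \TLr{}, and hence \Lr{}, holds for all $r\ge1$.
\end{cor}

Along the way we obtain twisted tensor product formulas for the indecomposable injective $\GG$-modules (Lemma \ref{lem:tensor}) and for the summands of induced tilting modules (Proposition \ref{prop:decomp}). We do not decide \Lr{} for the classical families when $p<2h-2$ and $r$ is small.

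\section{Preliminaries}

\subsection{}
Our reference for $G$ is \cite{J}. We fix a maximal torus $T$ and a set of positive roots with half-sum $\rho$. The symbols $L(\mu)$, $T(\mu)$ and $I(\mu)$ denote the simple module of highest weight $\mu$, the indecomposable tilting module of highest weight $\mu$, and the injective hull of $L(\mu)$. The Steinberg module $\St_r=L((p^r-1)\rho)$ is self-dual. Apart from injective hulls over $G$ and $\GG$, all modules are finite dimensional.

For a $G$-module $M$ put
\[
\|M\|=\max\{\langle\nu,\alpha^\vee\rangle : \nu\text{ a weight of }M,\ \alpha\text{ a root}\},
\]
the maximum of the empty set being $0$. The weights of $M$ are stable under the Weyl group, and one has
\begin{gather*}
\|M^*\|=\|M\|,\qquad \|M^{(r)}\|=p^r\|M\|,\\
\|M\otimes N\|\le\|M\|+\|N\|,\qquad \|\End_k(M)\|=2\|M\|.
\end{gather*}
Also $\|L(\mu)\|=\|T(\mu)\|=\max_{\alpha>0}\langle\mu,\alpha^\vee\rangle$. Thus $\|\St_r\|=(p^r-1)(h-1)$. Finally, $d=\|\Lambda V\|$.

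Let $\cT_r$ be the class of tilting $G$-modules that are projective over $G_r$. The next lemma collects known facts about this class. For simple $G$, part (c) is a special case of results of Sobaje \cite[\S 3.1]{So}, which build on \cite[Theorem 9.2.3]{KN}.

\begin{lemma}\label{lem:even}
Let $X\in\cT_r$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\|N\|<p^r$, then $X\otimes N\in\cT_r$ and $H^1(G,N\otimes\End_k(X))=0$.
\item If $X'$ is tilting, then $X\otimes X'^{(r)}\in\cT_r$. If $X'\in\cT_t$, then $X\otimes X'^{(r)}\in\cT_{r+t}$.
\item The module $\Hom_{G_r}(X,k)^{(-r)}$ is tilting.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[II.E.8]{J}, $X$ is a summand of $\St_r\otimes X_0$ for some tilting module $X_0$. Recall that tilting modules are closed under tensor products, duals and summands.

(a) For each weight $\nu$ of $N$, the weight $(p^r-1)\rho+\nu$ is dominant. The tensor identity and Kempf's vanishing theorem therefore give a good filtration of $\St_r\otimes N$. The same applies to $N^*$, so $\St_r\otimes N$ is tilting. Hence $X\otimes N$ and $X\otimes N\otimes X^*$ are tilting. The first is projective over $G_r$, and the second has no higher cohomology \cite[II.4.13]{J}.

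(b) The module $\St_r\otimes X'^{(r)}$ is tilting by \cite[II.3.19]{J}, so $X\otimes X'^{(r)}$ is tilting. If $X'$ is projective over $G_t$, then the functor
\[
\Hom_{G_{r+t}}(X\otimes X'^{(r)},-)\cong\Hom_{G_t}\bigl(X',\Hom_{G_r}(X,-)^{(-r)}\bigr)
\]
is exact.

(c) The module in question is a summand of $\Hom_{G_r}(\St_r,X_0^*)^{(-r)}$. The functor $\Hom_{G_r}(\St_r,-)^{(-r)}$ is exact. It sends each Weyl module to a Weyl module or to zero, and likewise for dual Weyl modules \cite[II.3.19, II.10.5]{J}.
\end{proof}

\subsection{}
We use Masuoka's equivalence between algebraic supergroups and Harish-Chandra pairs \cite{M,MS}. Such a pair consists of an affine algebraic group scheme $G$, a finite dimensional $G$-module $V$, and an equivariant symmetric bracket $V\times V\to\Lie(G)$ satisfying $[v,v]\cdot v=0$. A module for the corresponding supergroup is a $\mathbb Z/2$-graded $G$-module, with an equivariant action of $V$ by odd operators such that $vw+wv=[v,w]$. The pair belonging to $\GG_r$ is $(G_r,V)$; see \cite{Sh1}.

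Homomorphisms over $\GG$ and $\GG_r$ are always even. A $G$-module with no specified grading is regarded as purely even, but the module $X$ in \TLr{} may be graded. If $M$ and $M'$ are $\GG$-modules, then $\Hom_{\GG_r}(M,M')$ is a $G/G_r$-module with fixed points $\Hom_{\GG}(M,M')$. If $N$ and $N'$ are $G$-modules and $r\ge1$, then $M\otimes N^{(r)}$ is a $\GG$-module with $V$ acting on the first factor, and
\begin{equation}\label{eq:hom}
\Hom_{\GG_r}(M\otimes N^{(r)},M'\otimes N'^{(r)})\cong\Hom_{\GG_r}(M,M')\otimes\Hom_k(N,N')^{(r)}.
\end{equation}
The same remarks apply to $\GG_{r+t}$-modules $M,M'$ and $G_t$-modules $N,N'$.

The superalgebra $\Dist(\GG_r)$ is free over $\Dist(G_r)$ on the ordered square-free monomials in a basis of $V$. For any $r\ge1$ we may realize $\Ind X$ as $\Dist(\GG_r)\otimes_{\Dist(G_r)}X$, with $G$ acting diagonally. It follows that $\Ind X$ has a $G$-filtration with sections $\Lambda^jV\otimes X$, and that
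\begin{equation}\label{eq:ind}
\begin{gathered}
\Hom_{\GG_r}(\Ind X,M)\cong\Hom_{G_r}(X,M),\\
\Ind(X\otimes N^{(r)})\cong(\Ind X)\otimes N^{(r)},
\end{gathered}
\end{equation}
with even maps on both sides of the first isomorphism. In particular $\|\Ind X\|\le\|X\|+d$, and $\Ind X$ is projective over $\GG_r$ whenever $X$ is projective over $G_r$.

Let $R_r=\Dist(\GG_r)\rtimes\mathbb Z/2$ be the finite dimensional algebra obtained by adjoining the parity operator. Its modules are the $\GG_r$-modules. The group $G$ acts rationally on $R_r$ by automorphisms fixing the parity operator, and $G_r$ acts by conjugation. The weights of $\Dist(G_r)$ are the sums $\sum n_\beta\beta$ over the roots $\beta$, with $0\le n_\beta<p^r$. Hence
\begin{equation}\label{eq:D}
\|R_r\|\le D_r:=2(p^r-1)(h-1)+d.
\end{equation}

\subsection{}
We need the tensor product theorem with no hypothesis on the odd roots. The Clifford-theoretic argument of Cline, Parshall and Scott \cite{CPS} provides this.

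\begin{lemma}\label{lem:simple}
Every simple $\GG_r$-module is the restriction of a $\GG$-module $S$. This module is unique up to a character of $G/G_r$, and $2\|S\|\le D_r$.
\end{lemma}

\begin{proof}
Let $S$ be a simple $R_r$-module. As $G$ is smooth and connected, it stabilizes $\rad R_r$ and each simple factor of $R_r/\rad R_r$. Its action on the factor $\End_k(S)$ gives a homomorphism $G\to PGL(S)$. Every central extension of $G$ by $GL_1$ splits, because the derived group is simply connected, so this homomorphism lifts to $GL(S)$.

We now have two actions of $G_r$ on $S$ that induce the same action on $\End_k(S)$. They differ by a character of $G_r$, which extends to $G$ by \cite[II.3.15]{J}. After twisting by this extension the two actions agree. The action of $G$ is compatible with that of $R_r$, including the parity operator, so $S$ is a $\GG$-module.

Two lifts $S$ and $S'$ differ by the one-dimensional module $\Hom_{\GG_r}(S,S')$. The bound follows from \eqref{eq:D}, since $\End_k(S)$ is a quotient of $R_r$.
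\end{proof}

Fix a set $\cS_r$ containing one lift of each simple $\GG_r$-module. If $M$ is a module for $\GG$ or for $\GG_{r+t}$, then $(\rad R_r)M$ is a submodule. Evaluation gives an isomorphism
\begin{equation}\label{eq:head}
\hd_rM:=M/(\rad R_r)M\ \cong\ \bigoplus_{S\in\cS_r}S\otimes\Hom_{\GG_r}(M,S)^*.
\end{equation}
By \eqref{eq:hom} and \eqref{eq:head}, the simple $\GG_{r+t}$-modules are the modules $S\otimes L^{(r)}$ with $S\in\cS_r$ and $L$ a simple $G_t$-module, and these are pairwise non-isomorphic. Likewise the simple $\GG$-modules are the modules $S\otimes L(\mu)^{(r)}$.

\begin{lemma}\label{lem:tensor}
Let $P$ be a $\GG$-module that is projective over $\GG_r$, with $\hd_rP\cong S\in\cS_r$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If the $G$-module $Q$ restricts to the projective cover of a simple $G_t$-module $L$, then $P\otimes Q^{(r)}$ restricts to the projective cover of $S\otimes L^{(r)}$ over $\GG_{r+t}$.
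\item The injective hull of the simple $\GG$-module $S^*\otimes L(\mu)^{(r)}$ is $P^*\otimes I(\mu)^{(r)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are natural isomorphisms
\begin{align*}
\Hom_{\GG_{r+t}}(P\otimes Q^{(r)},M)&\cong\Hom_{G_t}\bigl(Q,\Hom_{\GG_r}(P,M)^{(-r)}\bigr),\\
\Hom_{\GG}(M,P^*\otimes I(\mu)^{(r)})&\cong\bigl(\Hom_{\GG_r}(P,M^*)^{(-r)}\otimes I(\mu)\bigr)^G.
\end{align*}
Both right-hand sides are exact in $M$. Each is one-dimensional on the simple module named in the statement and vanishes on all other simple modules.
\end{proof}

Take $\GG=G$ in (a) and use Lemma \ref{lem:even}(b). This recovers the standard fact that, under \TM{}, every projective indecomposable $G_t$-module lifts to a member of $\cT_t$, for all $t\ge 1$.

\section{Splitting by Steinberg Modules}

This section relates \TM{} to \TLr{}, with no restriction on the odd prime $p$.

\subsection{}
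A decomposition of the $\GG_1$-head of a $\GG_1$-projective module need not come from a $\GG$-decomposition of the module. We show that it does after tensoring with the Frobenius twist of any member of $\cT_t$, for $t$ large. For ordinary groups, the idea of tensoring with a twisted module to remove a lifting obstruction goes back to Donkin \cite{D1}; see also Parshall and Scott \cite{PS}.

\begin{prop}\label{prop:split}
Suppose that $p^r\ge 6ph+3d$. Let $S\in\cS_1$ and $Q\in\cT_{r-1}$. Then there are a module $X\in\cT_r$ and a $\GG$-summand $P$ of $\Ind X$ such that $\hd_1P\cong S\otimes Q^{(1)}$.
\end{prop}

\begin{proof}
The hypothesis gives $r\ge2$ and $3D_1<p^r$. Put
\[
Y=\Ind(\St_1\otimes\St_1\otimes S).
\]
This module is projective over $\GG_1$, and Lemma \ref{lem:simple} gives $\|Y\|\le D_1+\|S\|\le\frac32D_1$. By \eqref{eq:ind}, $Y\otimes Q^{(1)}\cong\Ind X$, where
\[
X=(\St_1\otimes Q^{(1)})\otimes(\St_1\otimes S).
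\]
Since $\|\St_1\otimes S\|\le D_1<p^r$, parts (a) and (b) of Lemma \ref{lem:even} show that $X\in\cT_r$.

We first locate $S\otimes Q^{(1)}$ in the head. By \eqref{eq:head}, $\hd_1Y$ has the summand $S\otimes M^{(1)}$, where $M^{(1)}=\Hom_{\GG_1}(Y,S)^*$. The evaluation map $\St_1\otimes\St_1\to k$ yields a nonzero $\GG$-homomorphism $Y\to S$, and hence a surjection of $G$-modules $M\to k$. Its kernel $K$ satisfies
\[
\|K\|\le(\|Y\|+\|S\|)/p\le 2D_1/p<p^{r-1}.
\]
So $\Ext^1_G(Q,K\otimes Q)=0$ by Lemma \ref{lem:even}(a), and $Q$ is a summand of $M\otimes Q$. Thus $S\otimes Q^{(1)}$ is a $\GG$-summand of
\[
(\hd_1Y)\otimes Q^{(1)}=\hd_1(Y\otimes Q^{(1)}).
\]

We now lift this summand. As $Y$ is projective over $\GG_1$, there is an exact sequence
\[
0\to N^{(1)}\to\End_{\GG_1}(Y)\to\End_{\GG_1}(\hd_1Y)\to0
\]
in which $N^{(1)}$ is a nilpotent ideal. We have $\|N\|\le 2\|Y\|/p\le3D_1/p<p^{r-1}$, so $H^1(G,N\otimes\End_k(Q))=0$. Tensor the sequence with $\End_k(Q)^{(1)}$ and take fixed points under $G/G_1$. By \eqref{eq:hom}, the resulting algebra homomorphism
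\[
\End_{\GG}(Y\otimes Q^{(1)})\to\End_{\GG}\bigl((\hd_1Y)\otimes Q^{(1)}\bigr)
\]
is surjective with nilpotent kernel. The projection onto $S\otimes Q^{(1)}$ therefore lifts to an idempotent, and we let $P$ be its image.
\end{proof}

\subsection{}
In the other direction, lifts for $G$ can be recovered as coinvariants.

\begin{prop}\label{prop:converse}
Let $r\ge2$. If \Lr{} holds, then every projective indecomposable $G_1$-module lifts to $G$. If \TLr{} holds, then \TM{} holds.
\end{prop}

\begin{proof}
Put $s=r-1$, and let $L$ be a simple $G_1$-module. Then $L^{(s)}$, with $V$ acting by zero, is a simple $\GG_r$-module. Let $P$ be a lift of its projective cover, and define a $G$-module $Z$ by $Z^{(s)}=\Hom_{\GG_s}(P,k)^*$. This is the largest purely even quotient of $P$ on which $\GG_s$ acts trivially. Hence
\[
\Hom_{G_1}(Z,M)\cong\Hom_{\GG_r}(P,M^{(s)})
\]
for every $G_1$-module $M$. It follows that $Z$ restricts to the projective cover of $L$.

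Suppose in addition that $P$ is a summand of $\Ind X$ with $X\in\cT_r$. The even part $X_{\bar 0}$ of $X$ lies in $\cT_s$. By \eqref{eq:ind}, $Z^*$ is a summand of $\Hom_{G_s}(X_{\bar0},k)^{(-s)}$. So $Z$ is tilting by Lemma \ref{lem:even}(c).
\end{proof}

\section{Decomposing Induced Modules}

To reach small $r$ when $p\ge2h-2$, we work with the endomorphism algebra of an induced module. The weight estimates are modelled on those of Jantzen \cite{J1}, \cite[II.11.11]{J}.

\subsection{}
We begin with two standard consequences of the linkage principle.

\begin{lemma}\label{lem:alcove}
Let $p\ge h$, and let $M$ be a $G$-module.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\|M\|<2(p-h+1)$, then $H^1(G,M)=0$.
\item If $\|M\|<p-h+1$, then $M$ is a direct sum of simple tilting modules, each of dimension prime to $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $M=L(\nu)$. Suppose that $H^1(G,M)\ne0$. Then $\nu\ne0$, and $\nu+\rho=w\rho+p\beta$ with $w$ in the Weyl group and $\beta$ in the root lattice. For each simple root $\alpha$ we have $p\langle\beta,\alpha^\vee\rangle\ge1-(h-1)>-p$, so $\beta$ is dominant. Also $\beta\neq0$, as $\nu$ is dominant and nonzero. Nonzero minuscule weights do not lie in the root lattice, so $\langle\beta,\alpha^\vee\rangle\ge2$ for some root $\alpha$. Then $\langle\nu,\alpha^\vee\rangle\ge2p-2(h-1)$, a contradiction.

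(b) Each composition factor $L(\nu)$ satisfies $0<\langle\nu+\rho,\alpha^\vee\rangle<p$ for all $\alpha>0$. It is therefore both a Weyl module and a dual Weyl module \cite[II.5.6]{J}, and Weyl's formula shows that its dimension is prime to $p$. Extensions between tilting modules split.
\end{proof}

The next lemma is an equivariant form of the Wedderburn--Malcev theorem. For linearly reductive groups, results of this kind go back to Mostow \cite{Mo}.

\begin{lemma}\label{lem:wedderburn}
Let $G$ act rationally by automorphisms on a finite dimensional algebra $E$ with radical $J$. Suppose that $H^1(G,L)=0$ for every composition factor $L$ of $J$. Then $E\to E/J$ has a $G$-equivariant algebra section.
\end{lemma}

\begin{proof}
Assume first that $J^2=0$. Algebra sections exist by Wedderburn's theorem, and they form an affine space over the space $\mathcal D$ of derivations $E/J\to J$. All such derivations are inner, so $\mathcal D$ is a quotient of $J$ as a $G$-module, and $H^1(G,\mathcal D)=0$. The span of the algebra sections in $\Hom_k(E/J,E)$ is an extension of $k$ by $\mathcal D$, in which the sections form the preimage of $1$. This extension splits, which gives a $G$-fixed section.

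In general, apply this to $E/J^2$, and let $E'\subseteq E$ be the preimage of the image of the section. Then $E'$ is a $G$-stable subalgebra with radical $J^2$ and semisimple quotient $E/J$. We conclude by induction on the nilpotency index of $J$.
\end{proof}

\subsection{}
The inequality in the following proposition is a rearrangement of the one in Theorem \ref{thm:main}(b).

\begin{prop}\label{prop:decomp}
Suppose that $p\ge2h-2$ and $D_r<2p^r(p-h+1)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $S\in\cS_r$ there is a $\GG$-module $P(S)$, unique up to isomorphism, that is projective over $\GG_r$ and has $\hd_rP(S)\cong S$.
\item The indecomposable summands of the modules $\Ind X$, for graded $X\in\cT_r$, are exactly the modules $P(S)\otimes T(\mu)^{(r)}$ with $S\in\cS_r$ and $\mu$ dominant.
\end{enumerate}
\end{prop}

\begin{proof}
Write $q=p^r$. Since $p\ge2h-2$, the projective indecomposable $G_r$-modules are the restrictions of the modules
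\[
Q=T(2(q-1)\rho+w_0\lambda),
\]
where $\lambda$ is $q$-restricted and $w_0$ is the longest element of the Weyl group. Moreover, each member of $\cT_r$ is a direct sum of modules $Q\otimes T(\mu)^{(r)}$ \cite[II.11.11, II.E.8--9]{J}. Fix such a $Q$, placed in either parity. Then $\|Q\|\le2(q-1)(h-1)$, and so $\|\Ind Q\|\le D_r$.

We claim that every $G$-module $M$ satisfies
\begin{equation}\label{eq:est}
q\,\bigl\|\Hom_{G_r}(Q,M)^{(-r)}\bigr\|\le\|M\|.
\end{equation}
By exactness we may take $M=L(\lambda')\otimes L(\nu)^{(r)}$ with $\lambda'$ $q$-restricted. Then $\Hom_{G_r}(Q,M)$ is the tensor product of $L(\nu)^{(r)}$ with a module of dimension at most one. As $q\|L(\nu)\|\le\|L(\lambda'+q\nu)\|$, the claim follows.

Define a $G$-algebra $E$, and $G$-modules $M_S$ for $S\in\cS_r$, by
\[
E^{(r)}=\End_{\GG_r}(\Ind Q),\qquad M_S^{(r)}=\Hom_{\GG_r}(\Ind Q,S)^*.
\]
From \eqref{eq:ind}, \eqref{eq:est} and Lemma \ref{lem:simple} we obtain
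\begin{equation}\label{eq:bounds}
\|E\|\le \frac{D_r}{q}<2(p-h+1),\qquad \|M_S\|\le \frac{D_r}{2q}<p-h+1.
\end{equation}

The module $\Ind Q$ is projective over $\GG_r$, with head $\bigoplus_SS\otimes M_S^{(r)}$. Hence $\bar E:=E/\rad E$ is the product of the algebras $\End_k(M_S)$. By Lemmas \ref{lem:alcove}(a) and \ref{lem:wedderburn} there is an equivariant algebra section $\bar E\to E$. It gives a $G$-equivariant action of the semisimple algebra $\bar E^{(r)}$ on $\Ind Q$ that commutes with $R_r$. The isotypic decomposition for this action is an isomorphism of $\GG$-modules
\begin{equation}\label{eq:decomp}
\Ind Q\cong\bigoplus_{M_S\ne0}P(S)\otimes M_S^{(r)}.
\end{equation}
Here $P(S)$ is the space of all $\bar E^{(r)}$-linear maps $M_S^{(r)}\to\Ind Q$. The algebra $R_r$ acts on it through the target, and $G$ acts by conjugation. These actions agree on $G_r$, because $G_r$ acts trivially on $M_S^{(r)}$. Each $P(S)$ is projective over $\GG_r$, and passing to heads gives $\hd_rP(S)\cong S$. For a given $S$ we can choose $Q$ and its parity so that $M_S\neq0$. This proves existence in (a).

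For uniqueness, let $P=P(S)$ and let $P'$ be another module with the stated properties. Composition with $P'\to S$ is a surjection of $G$-modules
\[
\pi\colon\Hom_{\GG_r}(P,P')\to\Hom_{\GG_r}(P,S)=k.
\]
Both $P$ and $P'$ restrict to the projective cover of $S$, so every element of $\pi^{-1}(1)$ is bijective. One of these elements is fixed by $T$. Therefore $\Hom_{\GG_r}(P,P')$ has the same weights as $\End_{\GG_r}(P)$, which embeds in $E^{(r)}$ by \eqref{eq:decomp}. Now \eqref{eq:bounds} and Lemma \ref{lem:alcove}(a) give $H^1(G,(\ker\pi)^{(-r)})=0$. So $\pi^{-1}(1)$ contains a $G$-fixed element, and $P\cong P'$.

For (b), the module $P(S)\otimes T(\mu)^{(r)}$ is indecomposable, because by \eqref{eq:hom} its $\GG_r$-head $S\otimes T(\mu)^{(r)}$ has a local endomorphism ring over $\GG$. Each $M_S$ is tilting, by \eqref{eq:bounds} and Lemma \ref{lem:alcove}(b). Tensoring \eqref{eq:decomp} with twists of tilting modules thus shows that every $\Ind X$, with $X\in\cT_r$, is a direct sum of modules of the stated form.

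Conversely, given $S$, choose $Q$ with $M_S\neq0$, and let $L$ be a simple summand of $M_S$. Then $L$ is tilting and $p\nmid\dim L$, so $k$ is a summand of $M_S\otimes L^*$. Hence $P(S)\otimes T(\mu)^{(r)}$ is a summand of $\Ind X$ for $X=Q\otimes(L^*\otimes T(\mu))^{(r)}$. This $X$ lies in $\cT_r$ by Lemma \ref{lem:even}(b).
\end{proof}

\section{An Obstruction from Clifford Algebras}

\subsection{}\label{sec:clifford}
Let $H\neq1$ be semisimple and simply connected. For $i=1,2$, take an exact sequence of $H$-modules
\[
0\to N_i\to V_i\xrightarrow{\ \varepsilon_i\ }k\to0,
\]
with class $c_i\in H^1(H,N_i)$. Give $U=V_1\oplus V_2$ the invariant symmetric form for which $V_1$ and $V_2$ are totally isotropic and $(v_1,v_2)=\varepsilon_1(v_1)\varepsilon_2(v_2)$. Its radical is $N=N_1\oplus N_2$. Let $C$ be the Clifford superalgebra generated by $U$, with relations $vw+wv=(v,w)$.

Choose $e\in V_1$ and $f\in V_2$ with $\varepsilon_1(e)=\varepsilon_2(f)=1$. Then $e^2=f^2=0$ and $ef+fe=1$. Thus $e$ and $f$ generate a $2\times2$ matrix superalgebra, and $C$ is the graded tensor product of this algebra with $\Lambda N$. The element $ef$ is an even idempotent, so $P_0=Cef$ is a projective $C$-supermodule. Its even endomorphisms are the multiplications by elements of the central subalgebra $\Lambda^{\mathrm{ev}}N$. This algebra is local, so $P_0$ is indecomposable.

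\begin{lemma}\label{lem:cup}
Suppose that $H$ acts rationally on $P_0$ by even operators, with $g(vx)=(gv)(gx)$ for all $g\in H$, $v\in U$ and $x\in P_0$. Then $c_2\cup c_1=0$ in $H^2(H,N_2\otimes N_1)$.
\end{lemma}

\begin{proof}
Write $ge=e+a_g$ and $gf=f+b_g$, so that $a$ and $b$ are cocycles representing $c_1$ and $c_2$. Let $\sigma_g$ be the automorphism of $C$ that acts as $g$ on $N$ and fixes $e$ and $f$. It preserves $P_0$. Put
\[
u_g=(1+a_gf)(1+b_ge)\in C.
\]
For $a,b\in N$, conjugation by $1+af$ sends $e$ to $e+a$ and fixes $f$ and $N$. Conjugation by $1+be$ sends $f$ to $f+b$ and fixes $e$ and $N$. So $g$ acts on $C$ as $\sigma_g$ followed by conjugation by $u_g$. The action of $g$ on $P_0$ therefore differs from $u_g\sigma_g$ by an even $C$-automorphism. It equals $z_gu_g\sigma_g$, where $g\mapsto z_g$ is a morphism $H\to(\Lambda^{\mathrm{ev}}N)^\times$.

For $a,a',b,b'\in N$ we have
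\begin{gather*}
(1+af)(1+a'f)=1+(a+a')f,\qquad (1+be)(1+b'e)=1+(b+b')e,\\
(1+be)(1+a'f)=(1+a'b)(1+a'f)(1+be).
\end{gather*}
These identities give $u_g\,\sigma_g(u_{g'})=\bigl(1+(ga_{g'})b_g\bigr)u_{gg'}$. Since we have an action of $H$, it follows that
\[
z_{gg'}=z_g\cdot g(z_{g'})\cdot\bigl(1+(ga_{g'})b_g\bigr).
\]
The constant term of $z_g$ is thus a character of $H$, and so equals $1$. Let $\eta_g$ be the component of $z_g$ in the summand $N_2N_1\cong N_2\otimes N_1$ of $\Lambda^2N$. Taking this component in the last equation, and using $(ga_{g'})b_g=-b_g(ga_{g'})$, we find
\[
b_g\otimes ga_{g'}=g\eta_{g'}-\eta_{gg'}+\eta_g.
\]
The left side represents $c_2\cup c_1$, and the right side is a coboundary.
\end{proof}

\subsection{}
Steinberg modules supply extensions for which this obstruction is nonzero.

\begin{lemma}\label{lem:nonzero}
Choose $t$ with $p^t>2\|\St_1\|$. Let $V_1=\End_k(\St_1)$ and $V_2=\End_k(\St_t)$, with $\varepsilon_1$ and $\varepsilon_2$ the trace maps. Then $c_2\cup c_1\neq0$.
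\end{lemma}

\begin{proof}
The module $V_1$ is projective over $H_1$ and $k$ is not, so $c_1\ne0$. Up to sign, $c_2\cup c_1$ is the image of $c_1$ under the connecting map of
\[
0\to N_2\otimes N_1\to V_2\otimes N_1\to N_1\to0.
\]
As $\|N_1\|<p^t$, Lemma \ref{lem:even}(a) gives $H^1(H,V_2\otimes N_1)=0$. The connecting map is therefore injective on $H^1(H,N_1)$.
\end{proof}

\section{Main Results}\label{sec:main}

\subsection{}
We can now assemble the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Assume \TM{} and $p^r\ge6ph+3d$. A simple $\GG_r$-module has the form $S\otimes L^{(1)}$, with $S\in\cS_1$ and $L$ a simple $G_{r-1}$-module. Choose $Q\in\cT_{r-1}$ restricting to the projective cover of $L$, and let $P$ be given by Proposition \ref{prop:split}. Then $P$ is a summand of some $\Ind X$ with $X\in\cT_r$, so it is projective over $\GG_r$.

Any homomorphism from $P$ to a simple $\GG_r$-module $S'\otimes L'^{(1)}$ factors through $\hd_1P\cong S\otimes Q^{(1)}$. By \eqref{eq:hom}, the space of these homomorphisms is zero if $S'\ne S$, and is $\Hom_{G_{r-1}}(Q,L')$ if $S'=S$. Thus $P$ restricts to the projective cover of $S\otimes L^{(1)}$, which proves \TLr{}. The converse is Proposition \ref{prop:converse}.

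(b) Statement \TLr{} follows from Proposition \ref{prop:decomp}, taking $\mu=0$ in its second part. By Lemma \ref{lem:simple}, any lift of a projective indecomposable module can be twisted by a character of $G/G_r$ so that its $\GG_r$-head lies in $\cS_r$. Uniqueness then follows from Proposition \ref{prop:decomp}(a).

(c) Take $U$, $C$ and $P_0$ as in \S\ref{sec:clifford}, using the modules of Lemma \ref{lem:nonzero}. Let $G=H\times GL_1$ act on $V=U^{(r)}$, with $GL_1$ acting trivially. Let $z$ be the standard generator of $\Lie(GL_1)$, and define $[v,w]=(v,w)z$. This bracket is symmetric and equivariant, and $[v,v]\cdot v=0$. We thus have a Harish-Chandra pair, and we let $\GG$ be the corresponding supergroup.

The $r$-th Frobenius kernel of $GL_1$ is diagonalizable and central in $\GG_r$. The $\GG_r$-modules on which it acts with weight $1$ therefore form a direct factor of the module category. Since $H_r$ acts trivially on $V$, they are the supermodules over $\Dist(H_r)\otimes C$. The Steinberg module $\St_r$ of $H$ is simple and projective over $H_r$. Hence $\St_r\otimes P_0$ is a projective indecomposable $\GG_r$-module.

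Suppose that it lifts to $\GG$. The space of all $H_r$-linear maps $\St_r\to\St_r\otimes P_0$ is isomorphic to $P_0$ as a $C$-supermodule. It inherits an even rational action of $H/H_r$ compatible with the action of $V$. Identifying $H/H_r$ with $H$ by the Frobenius morphism, we obtain an action as in Lemma \ref{lem:cup}. This contradicts Lemma \ref{lem:nonzero}.
\end{proof}

\begin{remark}
In these examples $d=p^r\|\Lambda U\|$, and $U$ depends only on $H$ and $p$. Part (a) gives lifts once $r\ge\log_pd+O(1)$, where the constant depends only on $p$ and $h$. So this threshold is best possible up to an additive constant, already for the even part $SL_2\times GL_1$.
\end{remark}

\subsection{}
It remains to check the inequality in Theorem \ref{thm:main}(b) for the classical families.

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $h=1$ then $d=0$, and the inequality holds. Let $h\ge2$. As $p$ is odd we have $p\ge2h-1$, so
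\[
2p^r(p-2h+2)+2h-2\ge 6h-4.
\]
The following table lists the odd parts. The symbols $A$ and $B$ denote the natural modules of the two factors of $G$, and $[j]$ denotes the $j$-dimensional natural or spin module of a factor.
\[
\begin{array}{llll}
\GG & V & h & d\\ \hline
GL(m|n),\ SL(m|n) & (A\otimes B^*)\oplus(A^*\otimes B) & \max(m,n) & \le 2h\\
Q(n) & A\otimes A^* & n & 2n-2\\
P(n) & S^2A\oplus\Lambda^2A^* & n & 2n-2\\
OSp(m|2n) & A\otimes B & \ge\max(m-2,2n) & \le\max(2m,4n)\\
D(2,1;\zeta) & [2]\otimes[2]\otimes[2] & 2 & 4\\
G(3) & [7]\otimes[2] & 6 & 8\\
F(4) & [8]\otimes[2] & 6 & 8
\end{array}
\]
In every row $d\le2h+4$, which is less than $6h-4$ when $h\ge3$. Suppose that $h=2$. In the orthosymplectic case this forces $n=1$ and $m\le4$, and then $d\le\max(m,4)=4$. The table gives $d\le4$ in the remaining cases. Thus $d<8=6h-4$, and Theorem \ref{thm:main}(b) applies for every $r\ge1$.
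\end{proof}

\end{document}
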